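# Known Dynamic Programs on Graphs of Bounded Treewidth are Optimal under the Weak ETH

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tight conditional lower bounds for problems parameterized by treewidth have so far come from hypotheses that themselves prescribe an exact exponent. The best known of these, SETH, has recently been refuted. We obtain the exact bases from a hypothesis that prescribes no exponent. Our bounds hold for a general class of dynamic programming algorithms, which may use subtraction and arbitrary polynomial time preprocessing, and whose tables need not follow the tree decomposition. Assume that 3-SAT has no randomized $2^{O(n^{1-\delta})}$ time algorithm for any $\delta>0$. Then for every $\epsilon>0$, no algorithm in the class can count the solutions of

- INDEPENDENT SET with $(2-\epsilon)^{\mathbf{tw}}n^{O(1)}$ states,
- DOMINATING SET with $(3-\epsilon)^{\mathbf{tw}}n^{O(1)}$ states,
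- MAX CUT with $(2-\epsilon)^{\mathbf{tw}}n^{O(1)}$ states,
- $q$-COLORING, for any $q\ge 3$, with $(q-\epsilon)^{\mathbf{tw}}n^{O(1)}$ states,
- ODD CYCLE TRANSVERSAL with $(3-\epsilon)^{\mathbf{tw}}n^{O(1)}$ states.

The known algorithms belong to the class and attain these bases. The proof shows that each of the five counting problems can encode every dynamic program with almost no loss in the exponent. It follows that an algorithm of any kind with a smaller base would speed up all dynamic programs by a fixed power.

## 1 Introduction

Dynamic programming over a tree decomposition of width $t$ solves INDEPENDENT SET and MAX CUT in time $O^*(2^t)$, DOMINATING SET [22] and ODD CYCLE TRANSVERSAL in time $O^*(3^t)$, and $q$-COLORING in time $O^*(q^t)$. Here $O^*$ hides polynomial factors. The same tables also count the solutions. Lokshtanov, Marx and Saurabh [15] proved that lowering any of these bases would give an $O^*((2-\delta)^n)$ time algorithm for CNF-SAT, contrary to the Strong Exponential Time Hypothesis (SETH).

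In October 2026, two preprints [2, 17] announced $2^{o(n)}$ time algorithms that count the satisfying assignments of a $k$-CNF formula, refuting both SETH and ETH. Gaspers [6] gives a short proof. The bounds of [15] are not void, since no $O^*((2-\delta)^n)$ algorithm is known for clauses of unbounded length (see [4]). They do, however, rest on the same kind of statement as SETH, namely that a particular algorithm has exactly the right exponent. SETH failed because of an unexpected identity between signed sums of products. It is natural to ask whether some other identity could lower the bases for treewidth.

We show that this would have consequences far beyond a change of base. We work with *recurrences*, which define every entry of an exponentially large integer table as a constant, a sum of two entries, or a product of two entries. The addresses of the entries are called *states*. A *dynamic programming algorithm* is a randomized polynomial time algorithm that may write down recurrences and ask for their entries. Precise definitions are in Section 2. We prove that if, for some $\epsilon>0$, such an algorithm solves

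- #INDEPENDENT SET or #MAX CUT with $O^*((2-\epsilon)^t)$ states, or
- #DOMINATING SET or #ODD CYCLE TRANSVERSAL with $O^*((3-\epsilon)^t)$ states, or
- #$q$-COLORING, for some $q\ge3$, with $O^*((q-\epsilon)^t)$ states,

then for some $\delta>0$ we can count the satisfying assignments of a polynomial size CNF formula in time $2^{O(n^{1-\delta})}$, and the $k$-cliques of a graph in time $n^{O(k^{1-\delta})}$.

Two further statements need no hypothesis. The first is a dichotomy: either all five bases are optimal for dynamic programming, or all five can be lowered to $1+\eta$ for every $\eta>0$. The second concerns *arbitrary* algorithms. If one of the five problems can be solved with a smaller base, then there is a $\gamma>0$ such that every dynamic programming algorithm with $S$ states, for any problem, can be simulated in time $O^*(S^{1-\gamma})$. So the treewidth algorithms are optimal as soon as any dynamic program with a superpolynomial table has the optimal exponent.

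The idea is to apply a hypothetical improvement to itself. Suppose that we can encode a recurrence with $2^s$ states as an instance of #INDEPENDENT SET of treewidth about $s$. The improved algorithm turns this instance into recurrences with $2^{(1-\gamma)s}$ states, and we repeat. The encoding may lose only an arbitrarily small fraction of $s$, and this is the main difficulty. A rule relates a state $x$ to an unrelated state $f(x)$, so checking it directly takes a bag of $2s$ bits. We instead move from $x$ to $f(x)$ in a constant number of steps, erasing one block of $x$ and writing one block of a hash of $f(x)$ in each. Halfway through, $x$ is gone and can no longer tell us the next block. That block is supplied by a routing table, which is computed in a side branch of the tree decomposition.

**Complexity Assumption:** The *Weak ETH* states that for no $\delta>0$ can 3-SAT on $n$ variables be solved in time $2^{O(n^{1-\delta})}$. It is equivalent to the Satisfiability Hypothesis of Stearns and Hunt, and has been proposed as the replacement for ETH [16]. We use it for randomized algorithms. It is consistent with the new algorithms, whose exponent is $n^{1-o(1)}$. For our counting results it is enough to assume the same bound for #3-SAT, or that counting $k$-cliques has no $n^{O(k^{1-\delta})}$ time algorithm.

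Some restriction on the algorithm is unavoidable in a reduction from so coarse a hypothesis. Suppose that a reduction solved 3-SAT in time $2^{O(n^{1-\delta})}$ using an arbitrary $O^*((2-\epsilon)^t)$ time algorithm as a black box. With the known $O^*(2^t)$ algorithm in its place, the running time would only be raised to a constant power, and the Weak ETH would be refuted outright. We therefore do not rule out all algorithms under the Weak ETH.

Our class is nevertheless broad. An entry need not stand for a partial solution, or have anything to do with a bag. Inclusion–exclusion, fast subset convolution and fast matrix multiplication can all be used. The class does not cover rules that depend on computed entries, dependency chains of exponential length, or savings from storing only the reachable states. For the decision problems we prove the corresponding bounds in a narrower class (Section 11).

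**Related Work.** The bases of [15] are known, for arbitrary algorithms, under several weakenings of SETH. These include its versions for pathwidth and treewidth [8, 12] and for shallow circuits [13]. Several of them also follow from the $k$-SUM hypothesis [14]. Each of these hypotheses fixes an exponent. The coarse Primal Pathwidth ETH [23] excludes only $2^{o(t)}$ time. Unconditional bounds are known for tropical and monotone arithmetic circuits [10, 11], where nothing cancels.

Self-application is due to Paturi and Pudlák [18], who used it to bound the success probability of polynomial time algorithms for CIRCUIT SAT. Drucker, Nederlof and Santhanam [5] proposed modelling algorithmic paradigms by reductions to succinct problems. Iwata and Yoshida [8] gave a tight encoding, in pathwidth, of nondeterministic machines that modify their memory in place. Allender et al. [1] related treewidth to semi-unbounded circuits, up to constant factors in the width.

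The work closest to our routing lemma is that of Lampis [14], who uses hashing and join nodes to compare two lists without doubling the width. His construction repeats the subformulas that it compares. Ours uses its argument only once, so it can be nested polynomially often. It borrows from Ranade's emulation of shared memory [19] and from the polynomials of Razborov and Smolensky [20, 21]. We also use a variant of the universal trees of Hrubeš, Wigderson and Yehudayoff [7].

## 2 Preliminaries

Logarithms are binary, and $[P]$ is $1$ if $P$ holds and $0$ otherwise. An $n$-vertex input graph always comes with a tree decomposition that has at most $n$ bags, and $t$ denotes its width. Any decomposition can be brought to this size by merging a bag into an adjacent bag that contains it. Randomized algorithms have bounded error.

A *branching program* is a directed acyclic graph with a start node and two sinks, $0$ and $1$. Every other node reads one input bit and has an outgoing arc for each of its two values. A function with several output bits is given by one program per bit. Branching programs of polynomial size are closed under a constant number of compositions. They can compute any function that is computable in logarithmic space from the input and a fixed string of polynomial length.

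**Recurrences.** A *recurrence* on the state set $\{0,1\}^s$ is given by branching programs that compute, from a state $x$,

- a *type* $\tau(x)\in\{-1,0,1,+,\times\}$,
- two *children* $f_0(x),f_1(x)\in\{0,1\}^s$, and
- a positive integer $d(x)$, the *measure* of $x$.

If $x$ is a sum, we require that both children have measure less than $d(x)$. If $x$ is a product, we require $d(f_0(x))+d(f_1(x))<d(x)$. The *value* of $x$ is the integer

$$V(x)=\begin{cases}\tau(x)&\text{if }\tau(x)\in\{-1,0,1\},\\ V(f_0(x))+V(f_1(x))&\text{if }\tau(x)=+,\\ V(f_0(x))\cdot V(f_1(x))&\text{if }\tau(x)=\times.\end{cases}$$

The description is padded so that its *length* $\ell\ge10$ is at least $s$, at least the total size of the programs, and at least every measure. In the EVALUATION problem we are given a recurrence and a state $x$, and must compute $V(x)$. By induction $|V(x)|\le2^{d(x)}$. Processing the states by increasing measure solves EVALUATION in time $2^s\ell^{O(1)}$.

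The measure plays the role of the size of a subproblem. In an arithmetic circuit, one can take the depth of a gate times its formal degree. Thus recurrences are succinctly described arithmetic circuits of polynomial depth and polynomial formal degree.

A *dynamic programming algorithm with $S$ states* is a randomized polynomial time algorithm with an oracle for EVALUATION, all of whose queries satisfy $2^s\le S$. It can be run in time $O^*(S)$.

**Spin systems.** A *spin system* is a set $Q$ of $c\ge2$ *spins*, with vertex weights $u_a\in\{1,-1,z\}$ and symmetric edge weights $e_{ab}\in\{0,1,z\}$, where $z$ is an indeterminate. It assigns to a graph $G$ the polynomial

$$Z_G(z)=\sum_{\sigma:V(G)\to Q}\ \prod_{v\in V(G)}u_{\sigma(v)}\prod_{vv'\in E(G)}e_{\sigma(v)\sigma(v')}.$$

Its *counting problem* asks, given $G$ and $k$, for the coefficient of $z^k$. All five of our problems have this form. Weights that we do not specify are $1$.

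The textbook algorithm for this problem is a dynamic programming algorithm with $c^tn^{O(1)}$ states. A state consists of a node of a nice tree decomposition, the spins on its bag, an exponent of $z$, and a counter that breaks long sums and products into binary ones. The spins are stored as an integer below $c^{t+1}$, whose base $c$ digits have polynomial size branching programs [3]. The measure is a suitable polynomial times the number of nodes in the subtree, adjusted by the counter.

Section 3 shows how the lower bounds follow from a universality property. Sections 4 and 5 reduce that property to the existence of small gadgets, and Sections 6–10 construct the gadgets.

## 3 Amplification

A graph problem $\Pi$ is *universal with base $c$* if the following holds for every $\gamma>0$. EVALUATION can be solved in randomized polynomial time with an oracle for $\Pi$, using only queries of width

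$$t\le(1+\gamma)\frac{s}{\log c}+O(\log\ell).$$

**Theorem 1.** *Let $\Pi$ be universal with base $c$, and let $0<\epsilon<c-1$.*

1. *If any algorithm solves $\Pi$ in time $(c-\epsilon)^tn^{O(1)}$, then EVALUATION can be solved in randomized time $2^{(1-\gamma)s}\ell^{O(1)}$ for some $\gamma>0$.*
2. *Suppose that $\Pi$ has a dynamic programming algorithm with $(c-\epsilon)^tn^{O(1)}$ states. Then for every $\eta>0$, EVALUATION has a dynamic programming algorithm with $2^{\eta s}\ell^{O(1)}$ states. Moreover, for some $\delta>0$, it can be solved in randomized time $2^{O(s^{1-\delta}\log^\delta\ell)}\ell^{O(1)}$.*

*Proof.* Write $c-\epsilon=c^{1-2\gamma}$ and apply universality with this $\gamma$. Since $(1-2\gamma)(1+\gamma)\le1-\gamma$, every query satisfies

$$(c-\epsilon)^tn^{O(1)}\le2^{(1-\gamma)s}\ell^{O(1)}.$$

This proves the first statement.

For the second, answer the queries with the assumed dynamic programming algorithm. We obtain a constant $C\ge2$ and a randomized reduction from EVALUATION to itself. It runs in time $\ell^C$, and its queries have length at most $\ell^C$ and at most $(1-\gamma)s+C\log\ell$ state bits.

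Apply this reduction recursively to depth $r$. The instances at depth $i$ have length at most $\ell_i=\ell^{C^i}$, and the number of their state bits is at most

$$(1-\gamma)^is+\sum_{j=1}^iC^j\log\ell\ \le\ (1-\gamma)^is+2C^i\log\ell.$$

We answer each query made at depth $i$ by the majority of $O(\log\ell_{i+1})$ independent calls. This keeps the error of every call below $1/3$. We abort any call that violates the stated bounds, which can only happen after an error. The recursion takes time $\prod_{i\le r}\ell_i^{O(1)}=\ell^{O(C^r)}$, apart from the queries at depth $r$. A constant $r$ with $(1-\gamma)^r\le\eta$ gives the claimed dynamic programming algorithm.

If we solve the queries at depth $r$ directly, the logarithm of the total time is

$$(1-\gamma)^rs+O(C^r\log\ell).$$

We may assume $s>\log\ell$. Put $\theta=C/(1-\gamma)$, $\delta=\log_\theta\frac1{1-\gamma}$ and $r=\lfloor\log_\theta(s/\log\ell)\rfloor$. Then

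$$C^r\log\ell\le(1-\gamma)^rs=\theta^{-\delta r}s\le\theta^\delta s^{1-\delta}\log^\delta\ell,$$

as required. □

**Corollary 1.** *Suppose that a problem that is universal with base $c$ has a dynamic programming algorithm with $(c-\epsilon)^tn^{O(1)}$ states. Then, for some $\delta>0$, there are randomized algorithms that*

- *count the satisfying assignments of a polynomial size CNF formula in time $2^{O(n^{1-\delta})}$,*
- *count $k$-cliques in time $n^{O(k^{1-\delta})}$, and*
- *solve the counting problem of any fixed spin system in time $2^{O(t^{1-\delta}\log^\delta n)}n^{O(1)}$.*

*In particular, the Weak ETH fails.*

*Proof.* For a CNF formula, let the states be partial assignments, with two bits per variable. A complete assignment is the constant $1$ if it satisfies the formula and $0$ otherwise. Any other state is the sum of the two ways to set its first unset variable. The measure is one plus the number of unset variables. Here $s=2n$ and $\ell=n^{O(1)}$.

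The same enumeration counts cliques with $s=O(k\log n)$. For spin systems, Section 2 gives $s=O(t+\log n)$. Apply Theorem 1(2), decreasing $\delta$ to absorb the logarithm in the first bound. □

The dichotomy in the introduction follows from Theorem 1(2) and the upper bound of Section 2, once the five problems are shown to be universal.

## 4 Recurrences and Expressions

Fix an odd prime $p$. An *expression* is built from constants of $\mathbb F_p$ and variables by the operations $E+E'$, $E\cdot E'$ and $\sum_xE$. Variables range over $\{0,1\}$ and values lie in $\mathbb F_p$. The *size* of an expression is the number of nodes of its syntax tree. Its *width* is the largest number of free variables of a subexpression. An expression is *closed* if it has no free variables.

The scope of a summation extends as far to the right as possible. Summation over a word means summation over each of its bits. If $F$ takes the values $0$ and $1$, then $[u=F]$ stands for $uF+(1-u)(1-F)$. A *context* is an expression with a single hole, which is to be filled with another expression.

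**Theorem 2.** *For every $\gamma>0$ there are a constant $C$ and a randomized algorithm with the following property. Given an instance of EVALUATION and a prime $p\ge C\ell$, it outputs in time $(\ell p)^{O(1)}$ a closed expression of width at most $(1+\gamma)s+O(\log\ell)$. With probability at least $1-2^{-\ell}$, the value of this expression is $V(x)\bmod p$.*

We need two lemmas. The first is standard.

**Lemma 1.** *A branching program of size at most $\ell$ on $s\le\ell$ bits can be converted in polynomial time to an expression of width $s+O(\log\ell)$. The expression uses only $0$, $1$, literals $x_i$ and $1-x_i$, sums, products and summations.*

*Proof.* Name the nodes by words of $\lceil\log\ell\rceil$ bits, and let each sink lead to itself. Let $T(x,u,u')$ indicate that $u$ leads to $u'$ on input $x$. This is a sum of products of literals, one for each arc. Put $F_0(x,u)=[u\text{ is the sink }1]$ and $F_{j+1}(x,u)=\sum_{u'}T(x,u,u')F_j(x,u')$. Take $F_\ell$ at the start node. □

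The second lemma lets an expression look up another one at a computed address. The direct way, $\sum_y[y=f(x)]H(y)$, has width at least $2s$.

**Lemma 2 (Routing).** *Fix $K\ge2$. Let $s=K\lambda$ with $2^\lambda\ge2K$, and let $p\ge2s$. Let $f:\{0,1\}^s\to\{0,1\}^s$ be given by branching programs of total size at most $\ell$, where $\ell\ge s$. In randomized time $(\ell p)^{O(1)}$ we can build a context with the following properties, for every expression $H(y)$ with free variables among $y_1,\dots,y_s$.*

1. *Filling the hole with $H$ gives an expression in $x$ of width at most $\max\{\mathrm{width}(H),\,s+2\lambda+O(\log\ell)\}$.*
2. *With probability at least $1-2^{-\ell}$, this expression equals $H(f(x))$ for all $H$ and all $x$.*

*Proof.* Choose a uniformly random invertible $s\times s$ matrix $A$ over $\mathbb F_2$ and put $g(x)=Af(x)$. We split words into $K$ blocks of $\lambda$ bits, and index blocks by superscripts.

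*Routing tables.* For $1\le i<K$, a *position of level $i$* is a tuple $\pi=(y^1,\dots,y^i;\,x^i,\dots,x^K)$ of $K+1$ blocks. The *route* of $x$ consists of the positions

$$\pi_i(x)=(g^1(x),\dots,g^i(x);\,x^i,\dots,x^K).$$

We define partial maps $\varphi_i$ from positions of level $i$ to $\{0,1\}^s$. Let $\varphi_1(y^1;x)=g(x)$ if $y^1=g^1(x)$, and leave it undefined otherwise. A position $(y^1,\dots,y^{i+1};x^{i+1},\dots,x^K)$ of level $i+1$ is *offered* every word of the form

$$\varphi_i(y^1,\dots,y^i;\,u,x^{i+1},\dots,x^K),\qquad u\in\{0,1\}^\lambda,$$

that is defined and has $y^{i+1}$ as its block $i+1$. If exactly one word is offered, possibly several times, then that word is the value of $\varphi_{i+1}$. Otherwise $\varphi_{i+1}$ is undefined at this position.

Two facts follow by induction on $i$.

- (a) Every word offered to a position $\pi$ of level $i$, and every value $\varphi_i(\pi)$, equals $g(x')$ for some $x'$ with $\pi_i(x')=\pi$.
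- (b) If $\varphi_1,\dots,\varphi_i$ are defined along the route of $x$, then $\varphi_i(\pi_i(x))=g(x)$. If also $i+1<K$, this word is offered to $\pi_{i+1}(x)$.

Call $x$ *delivered* if all of $\varphi_1,\dots,\varphi_{K-1}$ are defined along its route. If $x$ is not delivered, then by (a) and (b) there are $i$ and $x'$ with $\pi_i(x')=\pi_i(x)$ and $f(x')\ne f(x)$.

For given $x$ and $i$, only $2^{(i-1)\lambda}$ words $x'$ agree with $x$ on the blocks $i,\dots,K$. If $f(x')\neq f(x)$, then $g(x')-g(x)$ is a uniformly random nonzero vector. Its first $i$ blocks vanish with probability at most $2^{-i\lambda}$. Hence $x$ fails to be delivered with probability at most $K2^{-\lambda}\le1/2$. This argument does not require $f$ to be injective.

*Expressions for the tables.* For a bit position $j$ and $a\in\{0,1\}$, let $P_{i,j,a}(\pi)$ indicate that $\varphi_i(\pi)$ is defined and has $a$ as its bit $j$. Let $N_i(\pi,y^{i+1})$ indicate that $\varphi_i(\pi)$ is defined and has $y^{i+1}$ as its block $i+1$. Lemma 1 gives expressions for $P_{1,j,a}$ and for $N_0(x,y^1)=[y^1=g^1(x)]$. Further,

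$$N_i=\prod_{j\text{ in block }i+1}\big(y_jP_{i,j,1}+(1-y_j)P_{i,j,0}\big).$$

Let $O_{j,a}$ indicate that a given position of level $i+1$ is offered a word with $a$ as its bit $j$. Then

$$O_{j,a}=[\exists u:\ N_i\cdot P_{i,j,a}=1],\qquad P_{i+1,j,a}=O_{j,a}\prod_{j'=1}^s(1-O_{j',0}O_{j',1}),$$

where $N_i$ and $P_{i,j,a}$ are taken at the position $(y^1,\dots,y^i;u,x^{i+1},\dots,x^K)$.

It remains to express the quantifier. Choose $\alpha_1,\dots,\alpha_L\in\mathbb F_p^\lambda$ independently and uniformly. For $F$ with values $0$ and $1$, replace $[\exists u:F(u)=1]$ by

$$1-\prod_{\nu=1}^L\Big(1-\Big(\sum_uF(u)\prod_{j=1}^\lambda(1-u_j+\alpha_{\nu j}u_j)\Big)^{p-1}\Big).\tag{1}$$

If $F$ is identically zero, then (1) is $0$. Otherwise the inner sum is a nonzero polynomial of degree at most $\lambda$ in $\alpha_\nu$, and vanishes with probability at most $\lambda/p\le1/2$. By Fermat's little theorem, (1) is then $1$ with probability at least $1-2^{-L}$.

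Below we take $L=O(\ell)$. The size then grows by a factor $(\ell p)^{O(1)}$ per level, and there are fewer than $K$ levels. Outside the expressions from Lemma 1, no subexpression has more than $K+2$ free blocks. So all these expressions have polynomial size and width $s+2\lambda+O(\log\ell)$.

*Following a route.* Write $\pi_i=(y^1,\dots,y^i;x^i,\dots,x^K)$, and consider

$$\sum_{y^1}N_0(x,y^1)\sum_{y^2}N_1(\pi_1,y^2)\cdots\sum_{y^K}N_{K-1}(\pi_{K-1},y^K)\,H'(y).\tag{2}$$

The product that starts with $N_i$ has only the free blocks $y^1,\dots,y^{i+1}$ and $x^i,\dots,x^K$. These are at most $K+2$ blocks. By (b), the factors successively force $y^i=g^i(x)$, until one of the maps is undefined and all terms vanish. So (2) equals $H'(g(x))$ if $x$ is delivered, and $0$ otherwise. Taking $H'=1$ gives an expression $D(x)$ that indicates delivery.

*Delivering every word.* Carry out the above for $M=s+\ell+1$ independent matrices $A_1,\dots,A_M$. We obtain expressions $N_i^\rho$ and $D^\rho$ for $1\le\rho\le M$. With probability at least $1-2^{s-M}=1-2^{-\ell-1}$, every $x$ is delivered for some $\rho$. Once the matrices are fixed, there are $2^{O(\ell)}$ instances of the quantifier, counting all positions. A suitable $L=O(\ell)$ makes (1) correct for all of them with probability at least $1-2^{-\ell-1}$. Neither event depends on $H$.

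Let $r$ be a word of $O(\log\ell)$ new variables. Define $\mathrm{First}(r,x)$ by adding up, for $1\le\rho\le M$, the $M$ expressions

$$[r=\rho]\,D^\rho(x)\prod_{\rho'<\rho}(1-D^{\rho'}(x)).$$

In (2), replace each $N_i$ by $[r=1]N_i^1+\dots+[r=M]N_i^M$, and put $\sum_r\mathrm{First}(r,x)$ in front. The result, with $H'$ now depending on $r$, equals $H'(r,A_rf(x))$ for the first $r$ that delivers $x$.

Finally we need $H'(r,y)=H(A_r^{-1}y)$. Gaussian elimination writes each $A_\rho^{-1}$ as a product of $O(s^2)$ operations $y_j\leftarrow y_j\oplus y_{j'}$. We perform the operations for every $\rho$ in turn, each conditionally on $r=\rho$. One operation is the prefix

$$\sum_{y_j^{\mathrm{new}}}\big[y_j^{\mathrm{new}}=y_j\oplus([r=\rho]\,y_{j'})\big],$$

after which $y_j^{\mathrm{new}}$ replaces $y_j$. These prefixes have width $s+O(\log\ell)$. The hole comes after the last of them, and occurs only once. □

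The lemma also applies when $f$ has one more input bit than output bits, or when $s$ is not of the required form. We pad both the input and the output with zeros to $K\lambda$ bits, where $\lambda=\max\{\lceil(s+1)/K\rceil,\lceil\log2K\rceil\}$. With $K=\lceil2/\gamma\rceil+1$, the width is at most $W=(1+\gamma)s+O(\log\ell)$, apart from that of the expression in the hole.

**Construction.** Unfolding the recurrence directly would give an expression of exponential size. We instead follow a path of children of larger measure, and evaluate the other children in side branches.

For a product, call the child of smaller measure *light* and the other *heavy*, breaking ties in favor of $f_0$ being light. For other states, define the light child to be the state itself. A state is *$j$-blocked* if it is a constant, or a product whose light child has measure at least $2^j$. A $(j+1)$-blocked state is also $j$-blocked.

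For a bit $b$, let $\mathrm{next}_j(x,b)$ be

- $x$, if $x$ is $j$-blocked;
- $f_b(x)$, if $x$ is a sum;
- the heavy child of $x$, if $x$ is a product that is not $j$-blocked.

All these functions and predicates have branching programs of size $\ell^{O(1)}$. Let $B(x)$ be $\tau(x)$ for constants and $0$ otherwise. We define expressions $E_j$ and contexts $\mathrm{Step}_j$ and $\mathrm{Run}_j$, starting from $E_0=0$ and $\mathrm{Run}_0=\mathrm{Step}_0$:

$$\begin{aligned}
w_j(x,b)&=[x\text{ is a sum}]+(1-b)\,[x\text{ is }j\text{-blocked}]\\
&\qquad+(1-b)\,[x\text{ is a product, not }j\text{-blocked}]\,E_j(\mathrm{light}(x)),\\
\mathrm{Step}_j[H](x)&=\sum_bw_j(x,b)\,H(\mathrm{next}_j(x,b)),\\
E_{j+1}&=\mathrm{Run}_j[\mathrm{Run}_j[B]],\\
\mathrm{Run}_{j+1}[H]&=\mathrm{Run}_j[\mathrm{Step}_{j+1}[\mathrm{Run}_j[\mathrm{Step}_{j+1}[H]]]].
\end{aligned}$$

The predicates and $B$ are expressed by Lemma 1. The look-ups at $\mathrm{light}(x)$ and $\mathrm{next}_j(x,b)$ are expressed by Lemma 2. For the next two lemmas, assume that the look-ups are correct.

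The context $\mathrm{Run}_j$ is a sequence of steps. Thus $\mathrm{Run}_j[H](x)$ is a linear combination of the values of $H$ at the ends of certain *walks* from $x$, one for each choice of the bits $b$. The measure never increases along a walk. A walk of $\mathrm{Run}_j$ that reaches a $j$-blocked state stays there.

**Lemma 3.** *Every walk of $\mathrm{Run}_j$ ends in a $j$-blocked state or decreases the measure by at least $2^j$.*

*Proof.* For $j=0$, all constants and products are blocked, and a step from a sum decreases the measure.

Now consider $\mathrm{Run}_j$ followed by $\mathrm{Step}_{j+1}$. By induction, the first part decreases the measure by at least $2^j$ or ends in a $j$-blocked state $y$. In the latter case, suppose that $y$ is not $(j+1)$-blocked. Then $y$ is a product whose light child has measure at least $2^j$, and $\mathrm{Step}_{j+1}$ moves to its heavy child. This decreases the measure by more than $2^j$.

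So each half of $\mathrm{Run}_{j+1}$ ends in a $(j+1)$-blocked state or decreases the measure by at least $2^j$. The claim follows. □

**Lemma 4.** *If $d(x)<2^j$, then $E_j(x)=V(x)$ in $\mathbb F_p$.*

*Proof.* The claim is vacuous for $j=0$. Suppose that it holds up to $j$. Checking the three kinds of state shows that $\mathrm{Step}_i[V]=V$ for every $i\le j$. Hence $\mathrm{Run}_j[\mathrm{Run}_j[V]]=V$.

Let $d(x)<2^{j+1}$. No walk from $x$ can decrease the measure by $2^{j+1}$. By Lemma 3, every walk of two consecutive copies of $\mathrm{Run}_j$ therefore ends in a $j$-blocked state. A product of measure below $2^{j+1}$ has a light child of measure below $2^j$, so it is not $j$-blocked. Thus every walk ends in a constant, where $B$ and $V$ agree. □

*Proof (of Theorem 2).* Let $J=\lfloor\log\ell\rfloor+1$, and output $E_J$ with the bits of the given state substituted. Only $O(\log\ell)$ different look-ups occur. Applying Lemma 2 with a large enough polynomial in place of $\ell$ makes them all correct with probability at least $1-2^{-\ell}$. Lemma 4 then gives the value.

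Filling a hole takes the maximum of the widths involved, so the width stays at most $W$. Let $a=(\ell p)^{O(1)}$ bound the size of $B$ and the size of a step without its copy of $E_j$. Let $e_j$ and $r_j$ be the sizes of $E_j$ and $\mathrm{Run}_j$. Each context has a single hole, so

$$e_{j+1}\le2r_j+a,\qquad r_{j+1}\le2r_j+2(e_{j+1}+a)\le6r_j+4a.$$

Hence $e_J=O(6^Ja)=(\ell p)^{O(1)}$. □

## 5 Spin Systems

We now turn expressions into graphs. Fix a spin system with $c$ spins, and let $\Gamma$ be the group of permutations of the spins that preserve all weights. We assume that at most one spin has vertex weight $z$. The *cost* of a word of spins is the number of occurrences of that spin.

Let $h$ be a multiple of $2c$. A *codeword* is a word in $Q^h$ that contains each spin $h/c$ times and begins with all $c$ spins in a fixed order. As in [8], the fixed composition is what will prevent cheating. All codewords have the same cost $\kappa\in\{0,h/c\}$, and the product of their vertex weights is $z^\kappa$. A word in $Q^h$ is the image of a codeword under at most one element of $\Gamma$. There are at least $c^{h-c}/(h+1)^c$ codewords, since the balanced composition is the most frequent one among words of length $h-c$.

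Let $R$ be a nonempty set of $r$-tuples of codewords, where $1\le r\le3$. Write $\Gamma R$ for the set of images of these tuples under $\Gamma$, with the same permutation applied to all $r$ words. Consider a graph with an independent set of $rh$ *terminals*, divided into $r$ *blocks* of $h$. For an assignment $\sigma$ of spins to the terminals, let $g(\sigma;z)$ be the total weight of its extensions to the graph, omitting the vertex weights of the terminals.

The graph is a *gadget for $R$ modulo $p$*, of *order* $m$, if for all $\sigma$ the polynomial $g(\sigma;z)$ is divisible by $z^m$, and its coefficient $\mu(\sigma)$ of $z^m$ satisfies the following conditions.

- **(G1)** If some block of $\sigma$ has cost less than $\kappa$, then $\mu(\sigma)\equiv0\pmod p$.
- **(G2)** If every block has cost $\kappa$, then $\mu(\sigma)\not\equiv0\pmod p$ exactly when $\sigma\in\Gamma R$.

The spin system *has gadgets* if, for every $h$ and $R$ and every sufficiently large prime $p$, a gadget can be built in time $p^{O(1)}$. We require a tree decomposition of the gadget that has all terminals in one bag and whose width is independent of $p$.

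**Theorem 3.** *If a spin system with $c$ spins has gadgets, then its counting problem is universal with base $c$.*

**Construction.** Given $\gamma>0$, choose $h$ so large that there are at least $2^\beta$ codewords, for an integer $\beta\ge h\log c/(1+\gamma)$. Identify $\{0,1\}^\beta$ with a set of codewords.

Let $E$ be a closed expression of width $w$ over $\mathbb F_p$. Replace each nonzero constant by a sum of fewer than $p$ ones. We can then read $E$ over the nonnegative integers, and its value modulo $p$ is unchanged.

Rename the bound variables from the root down, so that only $w+1$ names are used. This is possible because, at each summation, at most $w$ names are taken by free variables. Divide the names into $\omega=\lceil(w+1)/\beta\rceil$ groups of at most $\beta$.

We first build a constraint satisfaction instance $I$ with domain $\{0,1\}^\beta$. Each node of the syntax tree is assigned $\omega+1$ variables of $I$. These are one *register* per group, holding the values of the names in that group, and a *flag*. The flag takes one of two fixed values, which we call $0$ and $1$.

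- The root gets new variables. For each register, a binary constraint says that the flag is $1$ and the register is zero.
- The children of a product inherit all its variables.
- The children of a sum inherit its registers and get new flags. A constraint allows the flags of the parent and the two children to be $(0,0,0)$, $(1,1,0)$ or $(1,0,1)$.
- The child of $\sum_x$ inherits all variables except the register containing $x$, which is replaced by a new one. A constraint says that the old and new registers agree outside $x$, and that they agree everywhere if the flag is $0$.
- At a leaf $x$, a constraint says that flag $1$ implies that the bit $x$ is $1$. At a leaf $0$, the flag must be $0$. A leaf $1$ has no constraint.

Every variable of $I$ occurs in a constraint. The scopes of the constraints form a connected hypergraph, because each constraint contains a flag and all flags are linked to that of the root.

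The graph $G$ has a block of $h$ vertices for each variable of $I$. For each constraint, we attach $p-1$ copies of a gadget for its relation, identifying the terminals with the blocks of its variables. Let $k$ be $\kappa$ times the number of blocks, plus the sum of the orders of all gadget copies. We assume $p>\max\{3\kappa+1,|\Gamma|\}$.

**Lemma 5.** *The number of solutions of $I$ is the integer value of $E$.*

*Proof.* Fix a node and the values of its flag and registers. Count the assignments to the variables introduced below it that satisfy the constraints of its subtree, ignoring the initial constraints at the root. We claim that this number is $1$ if the flag is $0$, and is the value of the subexpression if the flag is $1$.

This is immediate at the leaves. At a product, the counts of the children multiply. At a sum with flag $1$, exactly one child has flag $1$ and the other contributes the factor $1$. At a summation with flag $1$, the new register takes both values of $x$. Flag $0$ determines all new variables. Apply the claim to the root. □

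**Lemma 6.** *Modulo $p$, the polynomial $Z_G$ is divisible by $z^k$, and its coefficient of $z^k$ is $|\Gamma|$ times the number of solutions of $I$.*

*Proof.* Work in $\mathbb F_p[z]$. An assignment $\sigma$ of spins to all blocks contributes

$$\pm z^{\mathrm{cost}(\sigma)}\prod_{\text{constraints}}g(\sigma;z)^{p-1},$$

where each gadget sees the restriction of $\sigma$ to its terminals. Let $j$ be the number of constraints whose gadget has $\mu(\sigma)\equiv0$. By (G1), at most $3j$ blocks have cost below $\kappa$. So every term of the contribution has degree at least $k+(p-1)j-3\kappa j$, which exceeds $k$ if $j>0$.

If $j=0$, no block has cost below $\kappa$. All terms then have degree at least $k$, and degree $k$ occurs exactly when all blocks have cost $\kappa$. By (G2), the assignments that contribute in degree $k$ are therefore those that lie in $\Gamma R$ for every constraint $R$.

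Each block of such an assignment determines its element of $\Gamma$, and by connectivity this element is the same for all blocks. Hence these assignments correspond bijectively to pairs consisting of an element of $\Gamma$ and a solution of $I$. Each has positive sign and contributes $\prod\mu(\sigma)^{p-1}=1$. □

**Lemma 7.** *A tree decomposition of $G$ of width at most $(1+\gamma)w/\log c+O(1)$ can be built in polynomial time.*

*Proof.* Use the syntax tree. The bag of a node holds the blocks of its $\omega+1$ variables and of the at most two variables introduced for its children. Each variable occurs in a connected set of bags, and each scope is contained in a bag. Attach the decomposition of each gadget copy to such a bag. The width is at most $h(\omega+3)+O(1)\le hw/\beta+O(1)$. □

*Proof (of Theorem 3).* Given an instance of EVALUATION, take the first $\ell+2$ primes that are large enough for Theorem 2, for the gadgets and for the construction above. They are bounded by $\ell^{O(1)}$.

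For each prime $p$, build the expression of Theorem 2 and the corresponding graph. By Lemmas 5 and 6, one query gives $V(x)\bmod p$. Since $|V(x)|\le2^\ell$, the Chinese remainder theorem recovers $V(x)$. The error probability is at most $(\ell+2)2^{-\ell}<1/10$. By Lemma 7, the queries have width at most $(1+\gamma)^2s/\log c+O(\log\ell)$, and $\gamma>0$ was arbitrary. □

In Sections 6–10, $h$ and $R$ are constants. For a tuple $a\in R$ and a terminal $v$, we write $a_v$ for the spin that $a$ gives to $v$. Except in Section 7, the gadgets have constant size and nonnegative weights. For these we take $p$ larger than every $\mu(\sigma)$, so that (G1) and (G2) only concern whether $\mu(\sigma)$ is zero.

## 6 Independent Set

In #INDEPENDENT SET we count the independent sets of a given size. The spins are *in* and *out*, with $u_{\mathrm{out}}=z$ and $e_{\mathrm{in},\mathrm{in}}=0$. The coefficient of $z^k$ counts the independent sets of size $n-k$. The group $\Gamma$ is trivial.

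**Theorem 4.** *#INDEPENDENT SET is universal with base $2$. Under the Weak ETH, it has no dynamic programming algorithm with $(2-\epsilon)^tn^{O(1)}$ states.*

**Construction.** Take a clique with one *selector* $t_a$ for each $a\in R$. Join $t_a$ to every terminal $v$ with $a_v=\mathrm{out}$. Let $m=|R|-1$.

*Proof.* At most one selector is in, so $z^m$ divides $g$. The coefficient $\mu(\sigma)$ counts the tuples $a\in R$ such that every terminal that is out in $a$ is also out in $\sigma$. There is no such $a$ if a block of $\sigma$ has cost below $\kappa$. If every block has cost $\kappa$, the condition means $a=\sigma$. So (G1) and (G2) hold, and Theorem 3 and Corollary 1 apply. □

## 7 Dominating Set

In #DOMINATING SET we count the dominating sets of a given size. We use the inclusion–exclusion formulation behind the algorithm of [22]. The spins are $\mathsf D$ (in the set), $\mathsf F$ (free) and $\mathsf N$ (not dominated), with $u_{\mathsf D}=z$, $u_{\mathsf N}=-1$ and $e_{\mathsf{DN}}=0$.

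Fix the set $S$ of vertices with spin $\mathsf D$. Summing over the other two spins at a vertex outside $S$ gives $1$ if it has a neighbor in $S$, and $0$ otherwise. So the coefficient of $z^k$ counts the dominating sets of size $k$. The group $\Gamma$ is trivial.

**Theorem 5.** *#DOMINATING SET is universal with base $3$. Under the Weak ETH, it has no dynamic programming algorithm with $(3-\epsilon)^tn^{O(1)}$ states.*

**Construction.** For an assignment $a$ to the terminals, write $\mathsf D(a)$, $\mathsf F(a)$ and $\mathsf N(a)$ for the terminals with each spin. The gadget has the following vertices.

- A clique of selectors $t_{a,Y}$, for $a\in R$ and $Y\subseteq\mathsf N(a)$. The selector $t_{a,Y}$ is adjacent to the terminals in $\mathsf F(a)\cup Y$.
- Two guards, each adjacent to all selectors and to nothing else.
- For each terminal $v$, a vertex $d_v$ adjacent to $v$ and to all $t_{a,Y}$ with $v\notin\mathsf D(a)$.
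- Vertices $c_1,\dots,c_{p-2}$, each adjacent to all selectors, and a vertex $x$ adjacent to all $c_i$.
- A vertex $y$ adjacent to $c_1$ and to all $t_{a,Y}$ with $|Y|$ odd.

Let $m=2$. The vertices $c_i$ are pairwise nonadjacent, and there are only constantly many others. This gives a tree decomposition of constant width with all terminals in one bag.

*Proof.* As above, $g(\sigma;z)$ is the sum of $z^{|S|}$ over the sets $S$ of non-terminals such that $S\cup\mathsf D(\sigma)$ dominates all non-terminals and $S$ has no neighbor in $\mathsf N(\sigma)$.

The closed neighborhoods of $x$ and of a guard are disjoint and contain no terminal, so $|S|\ge2$. Let $|S|=2$. Since both guards are dominated, $S$ consists of a selector $t_{a,Y}$ and one of $x,c_1,\dots,c_{p-2}$. If $|Y|$ is odd, any of these $p-1$ vertices will do. If $|Y|$ is even, only $c_1$ dominates $y$. Modulo $p$, the number of choices is $(-1)^{|Y|}$.

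The vertices $d_v$ are all dominated exactly when $\mathsf D(a)\subseteq\mathsf D(\sigma)$. The selector has no neighbor in $\mathsf N(\sigma)$ exactly when $\mathsf F(a)\cup Y$ avoids $\mathsf N(\sigma)$. Hence

$$\mu(\sigma)\equiv\sum_{a\in R}[\mathsf D(a)\subseteq\mathsf D(\sigma)]\,[\mathsf F(a)\cap\mathsf N(\sigma)=\emptyset]\sum_{Y\subseteq\mathsf N(a)\setminus\mathsf N(\sigma)}(-1)^{|Y|}.$$

The inner sum equals $[\mathsf N(a)\subseteq\mathsf N(\sigma)]$. The first bracket gives (G1). If every block has cost $\kappa$, the first bracket forces $\mathsf D(a)=\mathsf D(\sigma)$, and the other two conditions then force $a=\sigma$. This gives (G2). Apply Theorem 3 and Corollary 1. □

## 8 Max Cut

In #MAX CUT we count the ordered bipartitions that cut a given number of edges. The spins are $0$ and $1$, with $e_{00}=e_{11}=z$. The exponent of $z$ is the number of uncut edges. Here $\kappa=0$, and $\Gamma$ exchanges the two spins.

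**Theorem 6.** *#MAX CUT is universal with base $2$. Under the Weak ETH, it has no dynamic programming algorithm with $(2-\epsilon)^tn^{O(1)}$ states.*

**Construction.** Define $R$ by a formula with three literals per clause and existentially quantified auxiliary variables. Make a vertex for each auxiliary variable and a reference vertex $o$. A vertex is *true* if its spin differs from that of $o$. A negated variable is represented by a new vertex adjacent to the vertex of the variable.

A *test* on three vertices is a new triangle, joined to them by a matching. For each clause $l_1\vee l_2\vee l_3$, add two adjacent vertices $y$ and $y'$, a test on $(l_1,l_2,y)$ and a test on $(y',l_3,o)$. Let $m$ be the number of tests.

*Proof.* Every test triangle has an uncut edge, so $z^m$ divides $g$. Exactly $m$ edges are uncut if and only if no test triangle is monochromatic and all other edges are cut. For a single test, this can be arranged exactly when its three arguments are not all equal.

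If a clause is false, its first test makes $y$ true. Then $y'$ is false, and the second test fails. If $l_1$ or $l_2$ is true, take $y$ false. If $l_3$ is true, take $y$ different from $l_1$. In both cases the two tests pass.

So $\mu(\sigma)>0$ exactly when $\sigma$, read relative to some spin of $o$, lies in $R$. This is (G2), and (G1) is vacuous. Apply Theorem 3 and Corollary 1. □

## 9 Graph Coloring

In #$q$-COLORING we count the proper colorings with colors $1,\dots,q$. The spins are the colors, with $e_{aa}=0$. Here $\kappa=0$, and $\Gamma$ is the symmetric group.

**Theorem 7.** *For every $q\ge3$, #$q$-COLORING is universal with base $q$. Under the Weak ETH, it has no dynamic programming algorithm with $(q-\epsilon)^tn^{O(1)}$ states.*

**Construction.** We adapt the list coloring gadgets of [9, 15]. The gadget contains a clique on $q$ vertices, and we name the colors according to their positions on this clique. Edges to the clique impose any desired list on a non-terminal.

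Let the terminals be $v_1,\dots,v_L$. For each assignment $b\notin R$, add a path $p_0,\dots,p_{L+1}$. The inner vertices have list $\{1,2,3\}$ and $p_0$ has list $\{2\}$. The vertex $p_{L+1}$ has list $\{2\}$ if $L$ is even and $\{3\}$ if $L$ is odd. Connect each $v_i$ to $p_i$ by a further path, as follows.

- If $b_i\ne1$, use two inner vertices with lists $\{b_i,e\}$ and $\{e,1\}$, for some color $e\notin\{b_i,1\}$.
- If $b_i=1$, use three inner vertices with lists $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$.

Let $m=0$.

*Proof.* If $v_i$ has color $b_i$, the connecting path is forced and its last inner vertex gets color $1$. Otherwise it can be colored so that both colors remain available to its last inner vertex. So the connecting path forbids exactly the combination of color $b_i$ on $v_i$ and color $1$ on $p_i$.

By parity, some $p_i$ must have color $1$, and any single inner vertex can be the only one that does. Hence the part of the gadget belonging to $b$ can be colored exactly when the terminals are not colored as in $b$. Allowing all colorings of the clique, we get $\mu(\sigma)>0$ exactly when $\sigma\in\Gamma R$. Apply Theorem 3 and Corollary 1. □

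## 10 Odd Cycle Transversal

In #ODD CYCLE TRANSVERSAL we count the sets $S$ of a given size together with a proper $2$-coloring of $G-S$. This is the quantity computed by the usual $O^*(3^t)$ algorithm. The spins are $0$, $1$ and $\mathsf X$ (deleted), with $u_{\mathsf X}=z$ and $e_{00}=e_{11}=0$. The group $\Gamma$ exchanges $0$ and $1$.

**Theorem 8.** *#ODD CYCLE TRANSVERSAL is universal with base $3$. Under the Weak ETH, it has no dynamic programming algorithm with $(3-\epsilon)^tn^{O(1)}$ states.*

**Construction.** Take a clique of selectors $t_a$, for $a\in R$. For each pair of selectors, add two new vertices adjacent to both of them. Join $t_a$ to each terminal $v$ by an edge if $a_v=1$, by a path of length two if $a_v=0$, and by both if $a_v=\mathsf X$. Let $m=|R|-1$.

*Proof.* Suppose that $j$ selectors are not deleted. Both new vertices of every surviving pair must be deleted, so at least $|R|-j+j(j-1)$ non-terminals are deleted. This is at least $|R|$ unless $j=1$. Thus $z^m$ divides $g$, and the terms of degree $m$ delete all selectors but one, say $t_a$, and no other non-terminal.

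Such an extension exists exactly when two conditions hold. Every terminal deleted in $a$ must be deleted in $\sigma$. On the terminals not deleted in $\sigma$, the assignment $\sigma$ must agree with $a$ or with its image under the exchange of $0$ and $1$. The first condition gives (G1). If every block has cost $\kappa$, the deleted sets are equal, and the second condition gives (G2). Apply Theorem 3 and Corollary 1. □

## 11 Decision Problems

The self-application uses counting to detect collisions between routes. For decision problems we can do without routing if the states are modified in place.

Call a recurrence *positive* if it does not use the constant $-1$. Call it *local* if every child of a sum or product differs from its parent only in the first $\lfloor\log\ell\rfloor$ bits and at most one further bit. In the POSITIVITY problem we are given a positive local recurrence and a state $x$, and must decide whether $V(x)>0$.

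A *local Boolean algorithm* is a dynamic programming algorithm with an oracle for POSITIVITY in place of EVALUATION. The usual algorithms for the four problems below have this form. For $c=3$ and general $q$, storing the spins in groups of constant size gives $(c+\eta)^tn^{O(1)}$ states for any $\eta>0$.

**Theorem 9.** *Under the Weak ETH, for every $\epsilon>0$, no local Boolean algorithm decides INDEPENDENT SET or MAX CUT with $(2-\epsilon)^tn^{O(1)}$ states, ODD CYCLE TRANSVERSAL with $(3-\epsilon)^tn^{O(1)}$ states, or $q$-COLORING, for $q\ge3$, with $(q-\epsilon)^tn^{O(1)}$ states.*

*Proof.* We reduce POSITIVITY to each problem with width $(1+\gamma)s/\log c+O(\log\ell)$. We use expressions over the nonnegative integers, built from $0$, $1$ and literals. Lemma 1 already produces such expressions.

Let $f$ be $\mathrm{light}$ or $\mathrm{next}_j$. By locality, the set of bits in which $f(x,b)$ differs from $x$ is described by a word $e(x,b)$ of $O(\log\ell)$ bits, which has small branching programs. Let $e_{(i)}$ indicate that the set described by $e$ contains $i$. Then

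$$H(f(x,b))=\sum_e[e=e(x,b)]\sum_{y_1}[y_1=x_1\oplus e_{(1)}]\cdots\sum_{y_s}[y_s=x_s\oplus e_{(s)}]\,H(y).$$

By Lemma 1, this is a context of width $s+O(\log\ell)$. Using it in place of Lemma 2, the construction of Section 4 gives a subtraction-free expression with value $V(x)$.

Apply the construction of Section 5 with a fixed, sufficiently large prime, treating a leaf $1-x$ in the same way as a leaf $x$. For the four problems, all weights are nonnegative and $0\le\mu(\sigma)<p$. So the degree estimates in Lemma 6 hold over the integers. The polynomial $Z_G$ has a nonzero coefficient of degree at most $k$ exactly when $I$ has a solution, that is, when $V(x)>0$. This is an instance of the decision problem.

The proof of Theorem 1(2) now applies with POSITIVITY in place of EVALUATION. The recurrence for CNF formulas in Corollary 1 is positive and local, since setting a variable can be encoded by changing one of its two bits from $0$ to $1$. Hence the Weak ETH fails. □

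## 12 Conclusion

For five basic counting problems, the known dynamic programs on tree decompositions have the best base that any dynamic program can have, unless satisfiability can be decided in time $2^{O(n^{1-\delta})}$. The reason is that these problems can simulate the dynamic programs that solve them, so a saving in the base can be collected again and again. Under the Weak ETH, a faster algorithm has to be of a different kind, and such an algorithm would at once speed up every dynamic program.

Several questions remain open.

- Can Theorems 4–8 be extended to recurrences whose rules are computed by arbitrary polynomial size circuits, or to non-uniform arithmetic circuits?
- Can locality and positivity be removed from Theorem 9?
- Is counting partitions into triangles universal with base $2$? Its decision version is the one problem of [15] that we do not treat. It is not given as a spin system, and its join nodes compute a subset convolution.
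- Do the bounds hold for pathwidth, or on planar graphs? Our encoding needs join nodes of full width, both for products and for the routing tables.

## References

[1] E. Allender, S. Chen, T. Lou, P. A. Papakonstantinou, and B. Tang. Width-parametrized SAT: time–space tradeoffs. *Theory of Computing* 10, 2014.

[2] Anthropic. Preprint announcing a subexponential algorithm for #$k$-SAT, October 2026. See [6] for an account.

[3] P. Beame, S. A. Cook, and H. J. Hoover. Log depth circuits for division and related problems. *SIAM J. Comput.* 15(4), 1986.

[4] L. Chen, Y. Mao, and G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

[5] A. Drucker, J. Nederlof, and R. Santhanam. Exponential time paradigms through the polynomial time lens. *ESA*, 2016.

[6] S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

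[7] P. Hrubeš, A. Wigderson, and A. Yehudayoff. Relationless completeness and separations. *CCC*, 2010.

[8] Y. Iwata and Y. Yoshida. On the equivalence among problems of bounded width. *ESA*, 2015.

[9] L. Jaffke and B. M. P. Jansen. Fine-grained parameterized complexity analysis of graph coloring problems. *CIAC*, 2017.

[10] B. Komarath, A. Pandey, and C. S. Rahul. Monotone arithmetic complexity of graph homomorphism polynomials. *ICALP*, 2022.

[11] T. Korhonen. Lower bounds on dynamic programming for maximum weight independent set. arXiv:2102.06901, 2021.

[12] M. Lampis. The Primal Pathwidth SETH. arXiv:2403.07239, 2024.

[13] M. Lampis. Circuits and backdoors: five shades of the SETH. arXiv:2407.09683, 2024.

[14] M. Lampis. $k$-SUM hardness implies Treewidth-SETH. arXiv:2510.08185, 2025.

[15] D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14(2), 2018. arXiv:1007.5450.

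[16] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

[17] OpenAI. The Exponential Time Hypothesis is false. OpenAI Math Release preprint, October 2026.

[18] R. Paturi and P. Pudlák. On the complexity of circuit satisfiability. *STOC*, 2010.

[19] A. G. Ranade. How to emulate shared memory. *J. Comput. Syst. Sci.* 42(3), 1991.

[20] A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. *Mathematical Notes* 41(4), 1987.

[21] R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. *STOC*, 1987.

[22] J. M. M. van Rooij, H. L. Bodlaender, and P. Rossmanith. Dynamic programming on tree decompositions using generalised fast subset convolution. *ESA*, 2009.

[23] The Primal Pathwidth ETH. arXiv:2612.30809, 2026.
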